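\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The area bound in the unit ball]{A short proof of the area bound for free boundary minimal surfaces in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brendle proved that the flat disk has the least area among all $k$-dimensional free boundary minimal surfaces in the unit ball $B^n$. We deduce this theorem, including the case of equality, from the classical monotonicity formula by an inversion in the unit sphere.
\end{abstract}
\maketitle

\section{Introduction}

In this note, a minimal surface is a nonempty, compact, smoothly immersed submanifold of $\mathbb{R}^n$ with boundary whose mean curvature vanishes. Its dimension and codimension are arbitrary. We write $B^n$ for the closed unit ball. Our starting point is the classical monotonicity formula, in its integrated form:

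\begin{theorem}[cf. \cite{Allard}, \cite{Simon}]
\label{monotonicity}
Let $\Sigma$ be a $k$-dimensional minimal surface with outward unit conormal $\nu$. Given $y \in \mathbb{R}^n \setminus \partial \Sigma$, let $\theta(y) \geq 0$ be the number of sheets of $\Sigma$ through $y$. Then
\[\frac{1}{k} \int_{\partial \Sigma} \frac{\langle x-y,\nu \rangle}{|x-y|^k} = \theta(y) \, |B^k| + \int_\Sigma \frac{|(x-y)^\perp|^2}{|x-y|^{k+2}},\]
where $\perp$ denotes the component normal to $T_x \Sigma$.
\end{theorem}

We recall the standard proof. For small $r>0$, the Lipschitz vector field $(x-y)/\max\{|x-y|,r\}^k$ has tangential divergence $k \, r^{-k}$ inside $B_r(y)$, and $k \, |(x-y)^\perp|^2/|x-y|^{k+2}$ outside. Apply the divergence theorem on $\Sigma$ and let $r \to 0$. Since $r^{-k} \, |\Sigma \cap B_r(y)| \to \theta(y) \, |B^k|$, the formula follows.

A minimal surface $\Sigma \subset B^n$ is said to have free boundary if $\partial \Sigma \subset \partial B^n$ and $\Sigma$ is orthogonal to $\partial B^n$ along $\partial \Sigma$; in other words, $\nu = x$. In that case, integrating the identity $\operatorname{div}_\Sigma x = k$ yields
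\begin{equation}
\label{area}
|\partial \Sigma| = k \, |\Sigma|.
\end{equation}
Our purpose is to give a short proof of the following result:

\begin{theorem}[S.~Brendle \cite{Brendle}]
\label{main.theorem}
Every $k$-dimensional free boundary minimal surface $\Sigma \subset B^n$ satisfies $|\Sigma| \geq |B^k|$. Equality is possible only if $\Sigma$ lies in a $k$-dimensional linear subspace of $\mathbb{R}^n$.
\end{theorem}

Theorem \ref{main.theorem} goes back to a question of L.~Guth and a conjecture of R.~Schoen. A.~Fraser and R.~Schoen \cite{Fraser-Schoen} proved it for $k=2$; see also \cite{Ros-Vergasta}, Proposition 3, for surfaces in $B^3$. For general $k$, Brendle constructs a vector field from the Neumann Green's function of the ball with a pole on $\partial \Sigma$. He then estimates its divergence, shows that it is tangent to the sphere, and determines its asymptotics at the pole. The extensions in \cite{Freidin-McGrath} and \cite{Zhu} follow the same strategy. In codimension at most two, the bound is also a consequence of the much deeper isoperimetric inequality of \cite{Brendle-isoperimetric}.

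The idea of the present proof is as follows. For $y=0$, the left hand side in Theorem \ref{monotonicity} equals $|\Sigma|$, so Theorem \ref{main.theorem} would be immediate if $\Sigma$ passed through the origin. We show that no other center in the open ball gives a larger value. Indeed, the boundary integral lies below the Newton potential of $\partial \Sigma$, and this potential is nonincreasing along rays from the origin. Both facts reduce to one inequality, namely that the boundary integral is nonnegative at the inverted point $y/|y|^2$. There is no auxiliary vector field to construct, and no singularity at the boundary to analyze. For $k \geq 2$, the argument gives the stronger estimate
\begin{equation}
\label{excess}
\theta(y) \, |B^k| + \int_\Sigma \frac{|(x-y)^\perp|^2}{|x-y|^{k+2}} \leq |\Sigma| \qquad \text{whenever $|y|<1$.}
\end{equation}

Several ingredients have appeared before. For $k=2$, centers outside the ball were used by Fraser and Schoen, and A.~Volkmann \cite{Volkmann} combined the centers $y$ and $y/|y|^2$ to obtain an identity which contains (\ref{excess}). In that dimension our potential is constant; its monotonicity is what carries the argument to $k \geq 3$. E.~Barbosa and C.~Viana \cite{Barbosa-Viana} studied the integral in (\ref{excess}) for general $k$ in a different way, by comparing $\Sigma$ with the cone over $\partial \Sigma$. Finally, our proof is related to Brendle's through the method of images. The centers that we use are the pole and the image charges of the Neumann Green's function, and his vector field corresponds to the limit in which the pole reaches the sphere.

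\section{Proof of Theorem \ref{main.theorem}}

If $k=1$, then $\Sigma$ is a union of diameters and the assertion is clear. We therefore assume that $k \geq 2$. For $y \in \mathbb{R}^n \setminus \partial B^n$, put
\[F(y) = \int_{\partial \Sigma} \frac{\langle x-y,x \rangle}{|x-y|^k}, \qquad G(y) = \int_{\partial \Sigma} \frac{\langle y-x,y \rangle}{|x-y|^k},\]
where the integrals are taken with respect to $x$. Since $\nu = x$, Theorem \ref{monotonicity} shows that $F \geq 0$.

\begin{lemma}
\label{inversion}
If $|y|<1$, then $G(y) \geq 0$.
\end{lemma}

\textbf{Proof.}
Clearly, $G(0)=0$. For $y \neq 0$, let $y^* = y/|y|^2$. Every unit vector $x$ satisfies
\[|x-y| = |y| \, |x-y^*|, \qquad \langle y-x,y \rangle = |y|^2 \, \langle x-y^*,x \rangle.\]
Hence $G(y) = |y|^{2-k} \, F(y^*) \geq 0$. \\

\begin{lemma}
\label{maximum}
If $|y|<1$, then $F(y) \leq |\partial \Sigma|$.
\end{lemma}

\textbf{Proof.}
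The potential
\[u(y) = F(y) + G(y) = \int_{\partial \Sigma} |x-y|^{2-k}\]
is smooth in the open unit ball. Differentiating under the integral sign and using Lemma \ref{inversion}, we find
\[\langle \nabla u(y),y \rangle = -(k-2) \, G(y) \leq 0.\]
Thus $u$ is nonincreasing along rays from the origin. Using Lemma \ref{inversion} once more, we get $F(y) \leq u(y) \leq u(0) = |\partial \Sigma|$. \\

We can now prove Theorem \ref{main.theorem}. By Theorem \ref{monotonicity}, the left hand side of (\ref{excess}) equals $F(y)/k$. By Lemma \ref{maximum} and (\ref{area}), this is at most $|\Sigma|$, which proves (\ref{excess}). Now let $y$ be an interior point of $\Sigma$. Since $\Delta_\Sigma |x|^2 = 2k > 0$, the function $|x|^2$ has no interior maximum on $\Sigma$, so $|y|<1$. As $\theta(y) \geq 1$, it follows from (\ref{excess}) that $|\Sigma| \geq |B^k|$.

Finally, assume that $|\Sigma| = |B^k|$. Then the integral in (\ref{excess}) vanishes for every interior point $y$ of $\Sigma$. By continuity, $x-y \in T_x \Sigma$ for all $x,y \in \Sigma$. Fix one point $x \in \partial \Sigma$; such a point exists by (\ref{area}). The $k$-dimensional linear subspace $T_x \Sigma$ contains $\nu = x$, and so it contains every point $y \in \Sigma$. \qed

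\begin{thebibliography}{99}

\bibitem{Allard}
W.~Allard, \textit{On the first variation of a varifold,} Ann. of Math. 95, 417--491 (1972)

\bibitem{Barbosa-Viana}
E.~Barbosa and C.~Viana, \textit{Area rigidity for the equatorial disk in the ball,} arXiv:1807.07408

\bibitem{Brendle}
S.~Brendle, \textit{A sharp bound for the area of minimal surfaces in the unit ball,} Geom. Funct. Anal. 22, 621--626 (2012)

\bibitem{Brendle-isoperimetric}
S.~Brendle, \textit{The isoperimetric inequality for a minimal submanifold in Euclidean space,} J. Amer. Math. Soc. 34, 595--603 (2021)

\bibitem{Fraser-Schoen}
A.~Fraser and R.~Schoen, \textit{The first Steklov eigenvalue, conformal geometry, and minimal surfaces,} Adv. Math. 226, 4011--4030 (2011)

\bibitem{Freidin-McGrath}
B.~Freidin and P.~McGrath, \textit{Area bounds for free boundary minimal surfaces in a geodesic ball in the sphere,} arXiv:1810.05046

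\bibitem{Ros-Vergasta}
A.~Ros and E.~Vergasta, \textit{Stability for hypersurfaces of constant mean curvature with free boundary,} Geom. Dedicata 56, 19--33 (1995)

\bibitem{Simon}
L.~Simon, \textit{Lectures on geometric measure theory,} Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3 (1983)

\bibitem{Volkmann}
A.~Volkmann, \textit{A monotonicity formula for free boundary surfaces with respect to the unit ball,} Comm. Anal. Geom. 24, 195--221 (2016)

\bibitem{Zhu}
J.~Zhu, \textit{Widths of balls and free boundary minimal submanifolds,} arXiv:2203.10031

\end{thebibliography}

\end{document}
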